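# A full-distance dynamic circuit for the honeycomb Floquet code

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known dynamic circuit for the honeycomb Floquet code measures each check by shrinking it onto one qubit. It removes leakage and has a large timelike distance, but it halves the spatial distance and uses $6d^2$ qubits. Here we give a circuit with the same depth and the same operation count per check that loses no distance in space or in time. It uses nearest-neighbor CX gates on a kagome lattice and resets every qubit after four gates. For each even $d\ge4$, it reaches circuit-level distance $d$ on a torus with $9\lceil 3d^2/16\rceil\approx1.69d^2$ qubits in total. This is below the $3d^2$ of recent walking circuits, the $2.11d^2$ obtained with time vortices, and the $2d^2$ of the usual rotated toric code circuit. We prove the distance against all circuit faults, including those that are not graphlike, and prove that ordinary matching corrects every set of fewer than $d/2$ faults.

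## I. Introduction

The honeycomb Floquet code protects information using only two-qubit Pauli measurements, called checks [1]. On most hardware these checks must be compiled into gates and single-qubit measurements. One fault in the compiled circuit can then act as two errors on the code. These *hook errors* determine how many qubits are needed for a given distance.

The *standard* circuit uses one ancilla per check [2,3]. Claes [4] (see also [5]) studied a dynamic circuit, in the sense of [6], that needs no ancillas. We call it the *shrinking* circuit. The hooks of the standard circuit halve the timelike distance and can also reduce the spatial distance. Those of the shrinking circuit halve the spatial distance.

Here we introduce the *crossed* circuit, whose hooks reduce neither. It compares with the shrinking circuit as follows.

- On any given torus, its spatial distance is exactly twice as large, and equals the distance of the code with perfect checks. (✓)
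- It reaches distance $d$ with $9\lceil3d^2/16\rceil$ qubits. For $d=6,12,18$ this is $63,243,549$ qubits, against $216,864,1944$ in [4]. (✓)
- It reaches timelike distance $d_t$ in $2d_t/3$ cycles. We show that the shrinking circuit does too, which settles a question left open in [4]. (✓)
- Each check still costs two gates, one measurement and one reset. Each qubit is still reset after four gates, which removes leakage. (✓)
- Each qubit has four couplers instead of three. Appendix C gives a variant with at most three couplers per qubit and $9d^2/4$ qubits. (✗)
- One third of the qubits idle in each gate layer. (✗)

All of our results are analytical. We have run no simulations, so we make no claim to improve the threshold or the footprint at $p=10^{-3}$ reported in [4].

We first review earlier circuits and the code, then define the crossed circuit and establish the properties above.

## II. Previous work: Circuits for Floquet codes

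Table I lists the best qubit counts that we know of. Capatos [7] applied the shrinking circuit to the square-octagon code. Westerheim, Sahay and Puri [8] gave walking circuits that remove leakage and have the same distances as the standard circuit (see also [9]). Their sliding circuit reuses ancillas and needs $3d^2$ qubits. Kishony and Berg [10] used time vortices to reach about $2.11d^2$ qubits. That figure refers to the graphlike distance with native pair measurements, and it requires a longer cycle.

| Circuit | Qubits, as published | Lower bound over all tori | Cycles for timelike distance $d_t$ |
|---|---|---|---|
| Standard [2,3] | $5d^2$ | $15d^2/4$ | $4d_t/3$ |
| Shrinking [4] | $6d^2$ | $9d^2/2$ | $2d_t/3$ (Appendix B) |
| Square-octagon, shrinking [7] | $4d^2$ | – | $2d_t/3$ to $d_t$ |
| Sliding [8] | $3d^2$ | $9d^2/4$ | $4d_t/3$ |
| Time vortices [10] | $\approx2.11d^2$ | – | – |
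| **Crossed (this work)** | $\mathbf{\approx 27d^2/16}$ | $27d^2/16$ | $2d_t/3$ |

*Table I. Total qubit counts on a torus. A cycle is three rounds of checks. The lower bounds are derived in Sec. V, for tori without time vortices.*

We build on several existing ideas. Our check circuit differs from the early-SWAP circuit of [8] only in the control of one gate, and it reuses measured qubits as the sliding circuit does. This change makes a hook act on two opposite legs of a four-legged parity constraint. The diagonal schedule of Kishony and Fowler [11] does the same for surface code plaquettes, and is the closest precedent for the mechanism. The use of twisted tori to save qubits is also known [10,12,13].

What is new here is the circuit, its planar layout, and the proof that its hooks are harmless on every torus.

## III. A review of the honeycomb Floquet code

The code has $n$ data qubits on the vertices of a honeycomb lattice. The hexagons are properly colored by $\mathbb Z_3$, and each bond has the color missing from the two hexagons it separates. Round $t$ measures a check on every bond of color $t \bmod 3$.

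### Choice of basis

In [1,4] the checks cycle through $XX,YY,ZZ$. We instead measure $ZZ$ in odd rounds and $XX$ in even rounds [14,15]. The two schedules are equivalent up to known single-qubit Cliffords.

To see this, choose a single-qubit basis between each two consecutive rounds in which the odd round measures $ZZ$ and the even round measures $XX$. Up to Paulis, the bases on the two sides of a $ZZ$ round differ by the phase gate $S$ on every qubit. On each eigenspace of $ZZ$, the operator $S\otimes S$ acts as a Pauli operator up to a phase. The same holds for $XX$ rounds with $X$ and $Z$ exchanged.

### Spacetime coordinates

We use the description of the code as a cubic lattice traversed along its body diagonal [16,17]. Give a point $r\in\mathbb R^3$ the time $t=2(r_1+r_2+r_3)$, and obtain its position by projecting along $(1,1,1)$.

The vertices and cube centers of $\mathbb Z^3$ project onto a triangular lattice, which we take as the hexagon centers. Edge midpoints and face centers project onto the bonds. The points above one hexagon or bond recur every three time units, and $t\bmod 3$ gives the coloring above. So the $ZZ$ checks sit at the edge midpoints, and the $XX$ checks sit at the face centers.

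A *wire* is a data qubit between two consecutive rounds. It is a step $e_i/2$ joining the center of a square face to the midpoint of one of its sides. A data qubit returns to the same bond after three rounds, so it uses the three directions in turn. Hence, at a check on qubits $u$ and $v$, there are directions $i\neq j$ such that

$$u\text{ enters along }e_i\text{ and leaves along }e_j,\qquad v\text{ enters along }e_j\text{ and leaves along }e_i. \tag{1}$$

A torus is specified by a rank-two sublattice $\Lambda$ of
$$\Lambda_0=\{\lambda\in\mathbb Z^3:\lambda_1+\lambda_2+\lambda_3=0\},$$
where we identify $r$ with $r+\lambda$. If $\Lambda$ has index $I$ in $\Lambda_0$, there are $3I$ hexagons, $n=6I$ data qubits and $9I$ bonds. The code stores two logical qubits.

### Detectors and errors

Take a vertex $x\in\mathbb Z^3$ with time $t$. The operator $X^{\otimes6}$ on its hexagon is a product of three checks of round $t-2$, and also of three checks of round $t+2$. It commutes with the rounds in between. Comparing the two values gives a detector, which we place at $x$. Its *level* is $x_1+x_2+x_3=t/2$.

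A $Z$ error flips this detector exactly when its wire ends at one of the six $ZZ$ checks $x\pm e_i/2$. Also, $Z$ errors on the four wires of one $ZZ$ check are equivalent to each other. So a $Z$ error is an edge of the cubic graph $\mathbb Z^3/\Lambda$, and it flips the detectors at its two ends.

Translation by $(\frac12,\frac12,\frac12)$ exchanges $X$ and $Z$. The $X$ errors therefore form a second, identical *sector*, and we treat one sector at a time.

An undetected error is a mod-2 cycle of the graph. Its homology class lies in $\Lambda/2\Lambda$. For a closed walk, the class is the displacement $\lambda$ of its lift to $\mathbb Z^3$, taken mod $2\Lambda$.

The four sides of a square are $ZZ$ before and after an $XX$ check, which does nothing. So cycles of class zero are harmless. Any other cycle can be deformed into the edges of a single round. The code at that round is a toric code on those edges [1,14], and the cycle is one of its nontrivial logical operators.

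With perfect checks and single-qubit errors between rounds, the distance is therefore

$$d=\min_{\lambda\in\Lambda\setminus\{0\}}\|\lambda\|_1 . \tag{2}$$

Here we used that a shortest vector is never in $2\Lambda$. No circuit that exposes the data qubits to single-qubit errors between rounds can exceed this distance. Since $\Lambda\subset\Lambda_0$, the number $d$ is even. We assume $d\geq4$ throughout.

## IV. Standard, shrinking and crossed circuits

We describe each circuit for a $ZZ$ check on data qubits $u,v$. For an $XX$ check, exchange $X$ with $Z$ and reverse every CX.

The standard circuit applies a CX from each of $u$ and $v$ to an ancilla in $|0\rangle$, then measures the ancilla.

The shrinking circuit applies $\mathrm{CX}_{u\to v}$, measures $v$ with outcome $m$, resets it, and applies $\mathrm{CX}_{u\to v}$ again. A correction $X_v^m$ is tracked in software.

### The crossed circuit

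Place one physical qubit on each *bond* of the honeycomb and none on the vertices. Couple two qubits when their bonds share a vertex. This is the kagome lattice, with $N=3n/2=9I$ qubits and no crossing couplers.

Call one honeycomb sublattice *active* in odd rounds and the other active in even rounds. In round $t$, let $a,b,c$ be the bonds of colors $t-1,t,t+1$ at an active vertex. These triples partition the physical qubits. On every triple, run

$$\begin{aligned}
t\text{ odd:}&\quad R_Z(c),\quad \mathrm{CX}_{b\to c},\quad \mathrm{CX}_{b\to a},\quad M_Z(a),\\
t\text{ even:}&\quad R_X(c),\quad \mathrm{CX}_{c\to b},\quad \mathrm{CX}_{a\to b},\quad M_X(a),
\end{aligned} \tag{3}$$

in the order written. Here $R$ and $M$ are reset and measurement in the indicated basis. This is the entire circuit.

To see that it implements the code, we specify where the data are stored. Before round $t$, the data qubit of each active vertex is on its bond of color $t-1$. The data qubit of each inactive vertex is on its bond of color $t$.

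Let $v$ be active, and let $u$ be its partner in round $t$. Then $a$ holds $v$ and $b$ holds $u$. For odd $t$, the gates act as
$$|y\rangle_a|x\rangle_b|0\rangle_c\ \longmapsto\ |x\oplus y\rangle_a|x\rangle_b|x\rangle_c .$$
Measuring $a$ gives $m=x\oplus y$. After the software correction $X_c^m$, qubit $c$ holds $y$ and qubit $b$ holds $x$. This is the projective measurement of $Z_uZ_v$, with $v$ moved from $a$ to $c$. Even rounds are the same in the dual basis.

Now $v$ is on its bond of color $t+1$, and $u$ is on its bond of color $t$. This is the storage rule for round $t+1$, in which $u$ is active.

Each physical qubit plays the roles $c,b,a$ in successive rounds. It therefore takes part in $1+2+1=4$ gates between reset and measurement.

Note that the new home of $v$ is filled with a copy of its partner $u$. Copying $v$ itself would implement the same measurement, but with a different hook.

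### Hook errors

Superscripts "in" and "out" denote the wires before and after the check. The noise model is given in Appendix A.

**Lemma 1.** *A single fault in a $ZZ$ check is equivalent to an ideal check with an error on its four wires. The $Z$ part of this error has weight at most one. The $X$ part has weight at most one or is the hook*
$$X_u^{\rm in}X_u^{\rm out}\ \ \text{(standard)},\qquad X_u^{\rm out}X_v^{\rm out}\ \ \text{(shrinking)},\qquad X_u^{\rm in}X_v^{\rm out}\ \ \text{(crossed)}.$$
*Each hook is produced by some single fault.*

*Proof.* On input $|x\rangle_u|y\rangle_v$, every qubit always holds a linear function of $x$ and $y$. A $Z$-type fault therefore contributes a sign that is linear in $x$ and $y$. Once $x\oplus y$ is fixed by the measurement, this is $1$ or $Z_u$, up to a global sign.

An error $XX$ after a CX equals $X$ on its control beforehand. A flipped outcome equals $X$ just before the measurement. So it suffices to consider $X$ on one qubit at one time.

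In the crossed circuit, $a$ and $c$ are only ever targets. Hence $X_a$ is $X_v^{\rm in}$ and $X_c$ is $X_v^{\rm out}$, whenever they occur. The error $X_b$ is $X_u^{\rm in}$ before both gates and $X_u^{\rm out}$ after both. Between the gates, it equals $X_b$ before the first gate times $X_c$ after it. This is $X_u^{\rm in}X_v^{\rm out}$.

In the standard circuit, the only $X$ error not on a wire is on the ancilla. It flips the outcome, which equals $X_u^{\rm in}X_u^{\rm out}$.

In the shrinking circuit, $X_v$ is $X_v^{\rm in}$ before the measurement and $X_v^{\rm out}$ after the reset. The only remaining case is $X_u$ between the gates, which spreads to both outputs. ∎

The factor $S\otimes S$ relating the two schedules changes only the $Z$ part of an error. So the same list applies to the $XX,YY,ZZ$ circuits of [2,4].

The four wires of a check are the four sides of a square with corners $x$, $x+e_i$, $x+e_j$, $x+e_i+e_j$. The incoming sides meet at $x$, and the outgoing sides meet at $x+e_i+e_j$. By Eq. (1), the three hooks are the three ways to split the four sides into two pairs:

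- The standard hook joins $x$ to $x+e_i+e_j$, a timelike diagonal.
- The shrinking hook joins $x+e_i$ to $x+e_j$, a spacelike diagonal.
- The crossed hook consists of two *opposite* sides, and flips all four corners.

We call the last of these a *square fault*. It may be drawn as either pair of opposite sides, since the two drawings differ by a harmless cycle. In each sector, a fault of the crossed circuit thus contributes nothing, one edge, or one square fault.

## V. Analytical results

A square fault supplies two edges at the price of one, and a graphlike distance calculation would miss it. We must show that a logical error cannot profit from both edges. The next lemma does this on any torus.

**Lemma 2.** *Let $W$ be a closed walk of length $\ell$ in $\mathbb Z^3/\Lambda$ with displacement $\lambda\ne0$. Suppose $W$ contains $q$ disjoint pairs of steps, each pair being opposite sides of a square. Then*
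$$\ell\ge d+2q\qquad\text{or}\qquad \ell\ge2d-2 .$$

*Proof.* Lift $W$ to $\mathbb Z^3$. Consider a pair of steps parallel to $e_i$, with lifted midpoints $z$ and $z'$ in the order visited. Then $z'-z=\mu\pm e_j$ for some $j\ne i$ and $\mu\in\Lambda$.

Suppose some pair has $\mu\notin\{0,\lambda\}$. The part of the walk from $z$ to $z'$ has length at least $\|\mu\|_1-1\geq d-1$. The rest runs from $z'$ to $z+\lambda$, and has length at least $\|\lambda-\mu\|_1-1\ge d-1$. Hence $\ell\ge2d-2$.

Otherwise every pair has $\mu\in\{0,\lambda\}$. Fix $i$ with $\lambda_i\neq0$. Sort the steps parallel to $e_i$ into $|\lambda_i|$ classes, according to the $i$th coordinate of their midpoint modulo $|\lambda_i|$.

The $i$th coordinate of $W$ winds once around a circle of length $|\lambda_i|$, so each class contains an odd number of steps. The two steps of a pair lie in the same class, because $z'_i-z_i\in\{0,\lambda_i\}$. So each class contains an unpaired step. Summing over $i$ gives $\ell-2q\ge\|\lambda\|_1\geq d$. ∎

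### Spatial distance

**Theorem 1.** *With $d$ as in Eq. (2), the crossed circuit has circuit-level distance $d$. The shrinking circuit has distance $d/2$, and the standard circuit has distance*
$$d_s=\min_{\lambda\in\Lambda\setminus\{0\}}\ \max_{i,j}|\lambda_i-\lambda_j| .$$

*Proof.* For the crossed circuit, Eq. (2) is an upper bound. For the lower bound, take an undetected set of faults whose class is nonzero in some sector.

Draw each square fault as two opposite sides. The resulting multigraph has even degrees, so it splits into closed walks. Choose the drawings and the splitting so that the number of walks is smallest.

The two sides of each square fault then lie in the same walk. If they did not, replacing them by the other two sides would splice two walks into one. Each walk therefore consists of whole faults, and at least one walk has nonzero displacement. Say it consists of $g$ single edges and $q$ square faults, so that $\ell=g+2q$. We show that $g+q\ge d$.

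By Lemma 2, either $g\ge d$, and we are done, or $g+2q\ge2d-2$. In the second case, if $g\ge1$ then $2(g+q)\ge2d-1$, so $g+q\ge d$.

It remains to treat $g=0$, where $q\ge d-1$. Let $q_k$ count the square faults in the walk whose earliest corner has level $k$. The total number of flips on level $k$ is $q_k+2q_{k-1}+q_{k-2}$. It is even because the walk is closed, so $q_k\equiv q_{k-2}\pmod 2$. Only finitely many $q_k$ are nonzero, so all of them are even. Thus $q$ is even. Since $d$ is even, $q\ge d$.

For the other two circuits, every fault acts as at most one step in each sector. The distance is then the length of a shortest closed walk with displacement outside $2\Lambda$.

The shrinking circuit has steps $\pm e_i$ and $e_i-e_j$. Each changes any coordinate by at most one, and each $\lambda\in\Lambda_0$ is a sum of $\|\lambda\|_\infty$ steps of the second kind. On $\Lambda_0$ we have $\|\lambda\|_\infty=\|\lambda\|_1/2$, so the distance is $d/2$.

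The standard circuit has steps $\pm e_i$ and $\pm(e_i+e_j)$. Each changes any coordinate difference by at most one, so the distance is at least $d_s$. Up to sign and order, $\lambda_1\ge\lambda_2\ge0\ge\lambda_3$. Then
$$\lambda=\lambda_2(e_1+e_2)+(\lambda_1-\lambda_2)e_1+\lambda_3e_3$$
uses $\lambda_1-\lambda_3$ steps, so the bound is attained. ∎

As a check, the $L_1\times L_2$ patch of [4] has $\Lambda$ generated by $\frac{L_1}{2}(1,-1,0)$ and $\frac{L_2}{6}(1,1,-2)$. Theorem 1 gives $\min(L_1,L_2/2)$ for the standard circuit and $\min(L_1/2,L_2/3)$ for the shrinking circuit. Both agree with the numerical findings there. The crossed circuit has distance $\min(L_1,2L_2/3)$.

### Qubit count

**Theorem 2.** *For every even $d\ge4$, the crossed circuit reaches distance $d$ with $N=9\lceil3d^2/16\rceil$ qubits. No choice of torus gives a smaller crossed circuit of that distance.*

*Proof.* Let $\Lambda$ be generated by $w=(\lfloor d/4\rfloor,\lceil d/4\rceil,-d/2)$ and its cyclic shifts. Its index is
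$$I=w_1^2+w_1w_2+w_2^2=\lceil3d^2/16\rceil .$$

This is a regular triangular lattice. Its six shortest Euclidean vectors are the cyclic shifts of $\pm w$, and they have $1$-norm $d$. All other nonzero vectors are at least $\sqrt3$ times longer in Euclidean norm. On the plane of $\Lambda_0$, the ratio $\|\cdot\|_1/\|\cdot\|_2$ lies between $\sqrt2$ and $\sqrt{8/3}$, so it varies by a factor less than $\sqrt3$. Hence the minimum $1$-norm is $d$.

Conversely, in the coordinates $(\lambda_1,\lambda_2)$, any $\Lambda$ has determinant $I$, and the region $\|\lambda\|_1<d$ has area $3d^2/4$. Minkowski's convex body theorem gives $4I\ge3d^2/4$. Since $I$ is an integer and $N=9I$, the claim follows. ∎

The norms for the shrinking and standard circuits have unit balls of area $3$ and $1$. The same argument shows that distance $d$ requires $n\ge9d^2/2$ and $n\ge3d^2/2$, respectively. The standard and sliding circuits have the same distance [8], and use $5n/2$ and $3n/2$ qubits. This gives the lower bounds in Table I. None of these three circuits can match the crossed circuit by a better choice of torus.

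Appendix B shows that the crossed circuit reaches $d_t=d$ in $2d/3$ cycles. To leading order, a block with $d_t=d$ then costs $9d^3/8$ qubit-cycles. The corresponding figures are $6d^3$ for the parameters used in [4], $4d^3$ for the sliding circuit, and at least $8d^3/3$ for the circuit of [7] in Table I.

The usual rotated toric code circuit uses $2d^2$ qubits and $4d^3$ two-qubit gates for such a block. Ours uses $27d^2/16$ qubits and $9d^3/4$ gates. It has the same number of gate layers, but twice as many measurement layers.

We do not claim a record among all two-dimensional codes. Diamond circuits use fewer qubits at a cost in timelike distance [18], and color code circuits can also use fewer [19].

### Decoding

Square faults are hyperedges, but the decoder can ignore them. Consider unweighted minimum-weight matching on the plain cubic graph of each sector.

**Theorem 3.** *In the crossed circuit, this decoder corrects every set of fewer than $d/2$ faults. Moreover, there is a constant $p_0>0$ such that, for $p\le p_0/2$, the logical error probability in $T$ rounds is*
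$$O\big(NTd\,(p/p_0)^{d/2}\big).$$

*Proof.* Fix a drawing of each square fault. Let $E$ be the mod-2 sum of the edges of all faults in one sector, and let $M$ be the decoder's correction.

If decoding fails, $E+M$ contains a simple cycle $C$ with nonzero displacement. Let $\ell$ be its length. The correction $M+C$ has the same syndrome as $M$, so minimality gives $|M\cap C|\le|E\cap C|$. Each edge of $C$ is in exactly one of $E$ and $M$, so $\ell\le2|E\cap C|$.

Assign each edge of $E\cap C$ to a fault containing it. Suppose $f$ faults are used, of which $q$ receive two edges. Then
$$\ell\le2f+2q\le4f.$$
Apply Lemma 2 to these $q$ pairs. If $\ell\ge d+2q$, then $f\ge d/2$. If $\ell\ge2d-2$, then $f\ge(d-1)/2$, and again $f\ge d/2$ because $d$ is even. This proves the first claim.

For the second claim we count cycles, as in [20]. By the above, failure along $C$ requires at least $f_\ell=\max(d/2,\lceil\ell/4\rceil)$ faulty locations that contribute edges to $C$. Each edge can come from at most a constant number $\kappa$ of locations. The probability of this event is therefore at most
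$$\binom{\kappa\ell}{f_\ell}p^{f_\ell}\le(4e\kappa p)^{f_\ell}.$$

At most $O(NT)\,5^\ell\le O(NT)\,625^{f_\ell}$ cycles of length $\ell$ meet the noisy region. Set $p_0=1/(2500e\kappa)$. The failure probability is then at most $O(NT)\sum_\ell(p/p_0)^{f_\ell}$. For $p\le p_0/2$, the sum is at most $(2d+4)(p/p_0)^{d/2}$. ∎

The constant $p_0$ is crude and is not an estimate of the threshold. The exponent is exact, because a fixed circuit of distance $d'$ fails with probability $\Omega(p^{\lceil d'/2\rceil})$ under any decoder as $p\to0$. At equal, large qubit number, the exponent of the crossed circuit exceeds that of [4] by a factor $\sqrt{32/9}\approx1.89$. It exceeds that of the published sliding circuit by a factor $4/3$.

## VI. Conclusion

The four wires of a two-qubit check can be paired in three ways. Earlier circuits for the honeycomb code use the two pairings that create diagonal shortcuts. We have shown that the third creates none, and that it can be realized on a planar lattice with no additional gates or depth. The resulting circuit keeps the frequent resets and the timelike distance of the dynamic circuit of [4], and needs $32/9\approx3.6$ times fewer qubits at large distance.

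Several questions remain. Performance at realistic error rates depends on the multiplicity of errors and on idle noise, and must be determined by simulation. We have also treated only the torus. On a planar patch an error string may begin and end at different times, so our qubit counts do not carry over directly. Finally, our distance results concern Pauli faults, and we have not bounded the number of leakage events that can be corrected.

## Appendix A: Noise model

A fault is an arbitrary Pauli error on the qubits of one gate, reset or idle location, or the flip of one measurement outcome. Idling during measurement and reset is included. This covers every fault of the depolarizing model used in [2,4]. In Theorem 3, locations fail independently with probability $p$.

The circuit-level distance is the least number of faults that flip no detector and act nontrivially on either logical qubit. We take the noisy rounds to be preceded and followed by ideal ones.

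The same lower bounds hold for a memory experiment with noisy transversal preparation and readout. In the $X$ basis, these operations replace two even rounds. They supply the values of $X^{\otimes6}$ needed to complete the first and last detectors, and their faults are $Z$ errors on wires. The relevant sector is then a slab of the same cubic graph, with no dangling edges. The $Z$ basis is analogous.

## Appendix B: Timelike distance

Consider levels $0,\dots,K$ of one sector, which span $2K$ rounds. Let $d_t$ be the least number of faults that flip an odd number of detectors on levels $\le0$, and no detector on levels $1,\dots,K-1$. Such faults carry a detection event across the window unseen.

**Theorem 4.** *The crossed and shrinking circuits have $d_t=K$. The standard circuit has $d_t=\lceil K/2\rceil$.*

*Proof.* Say that a fault *spans cut $k$* if it flips an odd number of detectors on levels below $k$. Each of the cuts $1,\dots,K$ must be spanned by an odd number of faults.

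An edge spans one cut, and a shrinking hook spans none. A standard hook or a square fault spans two adjacent cuts. This gives the lower bounds for the shrinking and standard circuits. Chains of edges, or of standard hooks, give all three upper bounds.

For the lower bound in the crossed circuit, let each fault divide one unit of weight equally among the cuts in $1,\dots,K$ that it spans. Call a cut *light* if it receives weight less than one. A light cut is spanned by exactly one fault, which is a square spanning two cuts $k,k+1$ of the window. Its weight is $1/2$. Call the other of these two cuts its *partner*.

This square flips two distinct detectors on level $k$, where $1\le k\le K-1$. Some other fault must therefore flip a detector on level $k$. Any edge or square that does so spans cut $k$ or cut $k+1$. It cannot span the light cut, so it spans the partner. By parity, the partner is spanned by at least three faults, and has weight at least $3/2$.

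If a cut is the partner of both its neighbors, a third fault spanning it can span neither neighbor. That fault contributes a full unit, so the cut has weight at least $2$.

Each light cut can thus take weight $1/2$ from its partner, leaving every cut with weight at least one. So there are at least $K$ faults. ∎

For $N_m$ cycles, the crossed and shrinking circuits have $d_t=3N_m/2$, up to an additive constant set by the choice of window. Ref. [4] bounded this quantity for the shrinking circuit between $N_m$ and $2N_m$, and noted that $N_m=d_t/2$ might suffice. The exact requirement is $N_m=2d_t/3$. The extremal chain is graphlike, so we also obtain a smaller graphlike value than the $2N_m$ quoted there.

## Appendix C: A circuit with three couplers per qubit

Honeycomb bonds have three orientations. At each vertex, designate one bond as the *hub*. Use the first orientation on one sublattice and the second orientation on the other.

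At each vertex, keep only the two couplers that involve its hub. Qubits of the three orientations then have $3$, $3$ and $2$ couplers, and the layout is still planar.

Keep the resets, measurements and storage rule of Eq. (3). In a $ZZ$ round, choose the gates according to which qubit is the hub, and use the dual gates in an $XX$ round.

| Hub | Gates | Correction | Hook |
|---|---|---|---|
| $b$ | $\mathrm{CX}_{b\to c},\ \mathrm{CX}_{b\to a}$ | $X_c^m$ | $X_u^{\rm in}X_v^{\rm out}$ |
| $a$ | $\mathrm{CX}_{a\to c},\ \mathrm{CX}_{b\to a}$ | none | $X_v^{\rm in}X_v^{\rm out}$ |
| $c$ | $\mathrm{CX}_{b\to c},\ \mathrm{CX}_{c\to a}$ | $X_c^m$ | $X_u^{\rm in}X_u^{\rm out}$ |

The second row is the early-SWAP circuit of [8]. In every row, $a$ ends in $|x\oplus y\rangle$, and after the correction $b$ and $c$ hold $x$ and $y$. As in Lemma 1, the only hook is an $X$ on the hub between the gates.

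**Theorem 5.** *This circuit has distance at least $d_s$. For even $d\geq 4$ and $\Lambda=\frac d2\Lambda_0$, it has distance $d$ and uses $9d^2/4$ qubits.*

*Proof.* The orientation of a bond fixes the plane of its square. Up to relabeling axes, the faults in each sector are therefore edges, square faults in the $(1,2)$ plane, and the diagonals $e_1+e_3$ and $e_2+e_3$.

We first extend Lemma 2, with $d_s$ in place of $d$, to walks that may use these diagonals. Every step has size at most one in the seminorm $\max_{i,j}|x_i-x_j|$. So the first case of that proof gives $\ell\ge2d_s-2$.

In the second case, apply the counting argument to each function
$$\phi\in\{x_1,\ x_2,\ x_1-x_3,\ x_2-x_3\}.$$
Each step changes $\phi$ by at most one. Two paired steps either leave $\phi$ unchanged, or have midpoints at which $\phi$ agrees modulo $\phi(\lambda)$. So at least $|\phi(\lambda)|$ unpaired steps change $\phi$. No step changes both $x_1$ and $x_2$, and hence
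$$\ell-2q\ge\max\big(|\lambda_1|+|\lambda_2|,\ |\lambda_1-\lambda_3|,\ |\lambda_2-\lambda_3|\big)\ge d_s .$$

The splicing argument of Theorem 1 now gives at least $d_s$ faults whenever the walk contains an edge or a diagonal. If it contains only square faults, that proof gives at least $d\ge d_s$ faults.

For $\Lambda=\frac d2\Lambda_0$, both $d_s$ and the upper bound (2) equal $d$. The index is $I=d^2/4$, so $N=9d^2/4$. ∎

Because it has timelike diagonals, this variant gives up the timelike advantage of the crossed circuit.
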